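# Short proofs of Daws's theorems on amenability of ultrapowers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, direct proofs that L¹(G) is ultra-amenable only for finite G, and that a C\*-algebra is ultra-amenable exactly when it is subhomogeneous. The first follows from one explicit inequality, valid in every infinite locally compact group, and needs no structure theory or case distinctions. The second follows from the paradoxical decomposition of the free group, without nuclearity, approximation properties or property (T). We also reprove Daws's diagonal characterisation of ultra-amenability and give a version valid for all Banach algebras.

## 1. Results and earlier work

Let A be a Banach algebra. We give the algebraic tensor product A⊗A the projective norm and write

$$a(x\otimes y)=ax\otimes y,\qquad (x\otimes y)a=x\otimes ya,\qquad \Delta(x\otimes y)=xy.$$

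The *defect* of a tensor τ at a ∈ A is

$$\operatorname{def}(\tau,a)=\|a\tau-\tau a\|+\|\Delta(\tau)a-a\|.$$

An *approximate diagonal* is a net of tensors whose defect at each a tends to 0. By Johnson's theorem, A is amenable if and only if it has a bounded approximate diagonal, or equivalently a virtual diagonal. Amenability passes to quotients and unitisations. See [14, §§2.2–2.3] for these facts.

The algebra A is *ultra-amenable* if every ultrapower $A_{\mathcal U}$ is amenable. An ultrafilter $\mathcal U$ on I is *countably incomplete* if some function ν: I → ℕ tends to infinity along $\mathcal U$. We reserve the letter ν for such a function. A tensor has *size* (N,C) if it can be written

$$\tau=\sum_{k=1}^N x_k\otimes y_k\qquad\text{with}\qquad\sum_{k=1}^N\|x_k\|\|y_k\|\le C.$$

Daws's paper [5] has three principal results on ultra-amenability. The following theorems contain all three, as amended by his corrigendum.

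**Theorem A.** *Let G be a locally compact group and $\mathcal U$ a countably incomplete ultrafilter. Then $L^1(G)_{\mathcal U}$ is amenable if and only if G is finite. If G is infinite, there is even a norm-one element $a\in L^1(G)_{\mathcal U}$ with def(τ,a) ≥ 1 for every tensor τ. In particular, L¹(G) is ultra-amenable if and only if G is finite.*

**Theorem B.** *For a C\*-algebra A, the following are equivalent.*

1. *A is ultra-amenable.*
2. *$A_{\mathcal U}$ is amenable for some countably incomplete $\mathcal U$.*
3. *The bidual A″ is amenable.*
4. *$\ell^\infty(I,A)$ is amenable for every set I.*
5. *A is subhomogeneous: its irreducible representations have bounded finite dimension.*

For the third theorem, consider two conditions on a Banach algebra A.

**(D)** There is C such that, for every n and ε > 0, there is N with the following property. Any $a_1,\dots,a_n$ in the unit ball of A admit a tensor τ of size (N,C) with $\operatorname{def}(\tau,a_j)\le\varepsilon$ for all j.

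**(D⁺)** The same, with the further requirement that each $a_j\tau-\tau a_j$ has size (N,ε).

Condition (D) restates the partition condition of [5, Theorem 5.6], as we check in Section 4.

**Theorem C.** *For every Banach algebra A, ultra-amenability is equivalent to (D⁺), and also to amenability of one countably incomplete ultrapower. If the ultrapowers of A have the bounded approximation property, these conditions are equivalent to (D).*

### What was known and what is new

**Groups.** Daws [5, Theorems 5.9, 5.11, 5.16 and 5.17] treated compact, abelian, discrete and "relatively-[IN]" groups. His compact case rests on the Dales–Ghahramani–Helemskii theorem on amenability of measure algebras [4]. His non-compact cases use a weakly complemented ideal of the ultrapower. He conjectured that ultra-amenability always forces G to be finite. Soroushmehr [15] proved this using approximation by Lie groups.

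Our proof needs none of these tools. We keep Daws's idea of averaging over a greedily chosen Sidon-type set. The new steps are to shrink the neighbourhood *after* choosing that set, which treats all groups at once, and to test the diagonal against one explicit cut-off functional. This functional is a quantitative substitute for the classical complemented-ideal argument [3]. To my knowledge, Proposition 1 and the single-element obstruction in Theorem A are new.

**C\*-algebras.** The equivalence of (1), (3), (4) and (5) is the corrected form of [5, Theorem 5.7]; see also Lau–Loy–Willis [10]. Daws obtains subhomogeneity from three deep results: amenable C\*-algebras are nuclear [2], nuclear C\*-algebras have the approximation property, and non-subhomogeneous von Neumann algebras do not [16]. For the particular algebras B(ℓ²) and ∏Mₙ, Ozawa [12] proved non-amenability using property (T) and the noncommutative Mazur map. Daws and Neufang [6] gave another proof for B(ℓ²) that avoids nuclearity.

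We replace the three deep results by the short Lemma 2. It combines Bunce's idea of extracting an invariant mean from amenability [1] with Wassermann's use of finite quotients of the free group [17]. The lemma needs only a state, rather than a trace, and so reaches all non-subhomogeneous algebras. The converse direction is classical, and we include its proof.

**The characterisation.** Daws's corrigendum withdraws the sufficiency of (D) in general and proves it under the approximation hypothesis of Theorem C. We do not claim the withdrawn implication. Instead, (D⁺) gives a characterisation with no extra hypothesis. Our proof dispenses with the iterated product of ultrafilters used in [5].

### Coordinates

The three proofs are independent apart from one observation. Given $\sigma=\sum_k x_k\otimes y_k\in A_{\mathcal U}\otimes A_{\mathcal U}$, choose representatives and call $\sigma_i=\sum_k x_{k,i}\otimes y_{k,i}$ *coordinates* of σ. The bilinear map $(x,y)\mapsto(x_i\otimes y_i)_i$ into $(A\widehat\otimes A)_{\mathcal U}$ is contractive, so $\lim_{\mathcal U}\|\sigma_i\|\le\|\sigma\|$. Hence

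$$\lim_{\mathcal U}\operatorname{def}(\tau_i,a_i)\le\operatorname{def}(\tau,a).\tag{1}$$

Every $x\in A_{\mathcal U}$ has a representative with $\|x_i\|\le\|x\|$ for all i. So a tensor of size (N,C) has coordinates of size (N,C).

## 2. Group algebras

We bound from below the number of terms in an approximate diagonal. This general strategy goes back to Read [13]; see also [12].

**Proposition 1.** *Let G be an infinite locally compact group and n ≥ 1. There is a probability density a ∈ L¹(G) such that, for all N and C, every tensor τ of size (N,C) satisfies*

$$\operatorname{def}(\tau,a)\ge 1-4C\sqrt{N/n}.$$

**Proof.** *The element a.* Choose $g_1,\dots,g_n\in G$ successively, with

$$g_l\notin\{g_ig_j^{-1}g_k:i,j,k<l\}.$$

These elements are distinct, and each h ≠ e equals $g_i^{-1}g_j$ for at most two pairs (i,j). Indeed, in an equation $g_i^{-1}g_j=g_k^{-1}g_l\ne e$, the largest index must occur on both sides, since otherwise solving for that element contradicts its choice. So all pairs representing h have the same largest index. At most one pair has it in the first position, and at most one in the second.

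Put $F=\{g_1,\dots,g_n\}$. Choose an open symmetric neighbourhood V of e so small that the finitely many sets $V^5sV^5$, for $s\in F^{-1}F$, are pairwise disjoint. In particular, the sets $g_jV^5$ are disjoint. Let E = FV, and let a be a probability density giving mass 1/n to each $g_jV$. Writing $a(X)=\int_Xa$, we have

$$a(gV^4)\le\frac1n,\qquad a(Eh^{-1})\le 1_{V^2}(h)+\frac2n\qquad(g,h\in G).\tag{2}$$

The first inequality holds because $gV^4$ meets at most one $g_jV$. For the second, if $g_iV$ meets $Eh^{-1}$, then $h\in Vg_i^{-1}g_jV$ for some j. The element $g_i^{-1}g_j$ is determined by h, and differs from e when h ∉ V². In that case there are at most two possible values of i.

*The cut-off.* Write $\tau=\sum_{k=1}^Nx_k\otimes y_k$ with $\|y_k\|\le1$ and $\sum_k\|x_k\|\le C$. Let μ be the measure with density $\sum_k|y_k|$, so μ(G) ≤ N. Put

$$\delta=\sqrt{N/n},\qquad S=\{t\in G:\mu(tV^4)>\delta\}.$$

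The set S is open, by continuity of translation in L¹(G). We claim that

$$\mu(gV^2\setminus S)\le\delta,\qquad a(gS)\le\delta\qquad(g\in G).\tag{3}$$

If $gV^2\setminus S$ contains a point t, then $gV^2\subseteq tV^4$, which proves the first inequality. For the second, Markov's inequality, Fubini's theorem and (2) give

$$a(gS)\le\frac1\delta\int\mu(g^{-1}rV^4)\,a(r)\,dr=\frac1\delta\int a(gtV^4)\,d\mu(t)\le\frac{N}{n\delta}=\delta.$$

*The test functional.* Define a functional of norm at most 1 by

$$\beta(x\otimes y)=\int_E x*(1_{G\setminus S}\,y).$$

By the second inequality in (2) and the first in (3),

$$|\beta(a\tau)|\le\sum_k\int_G|x_k(s)|\int_{G\setminus S}a\big(E(st)^{-1}\big)\,|y_k(t)|\,dt\,ds\le C\Big(\delta+\frac2n\Big).$$

By the second inequality in (3),

$$\|1_S(y_k*a)\|\le\int|y_k(t)|\,a(t^{-1}S)\,dt\le\delta,$$

and therefore

$$\Big|\int_E\Delta(\tau)*a-\beta(\tau a)\Big|\le C\delta.$$

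Finally,

$$1=\int_Ea=\int_E\big(a-\Delta(\tau)*a\big)+\beta(\tau a-a\tau)+\Big(\int_E\Delta(\tau)*a-\beta(\tau a)\Big)+\beta(a\tau).$$

Taking absolute values gives 1 ≤ def(τ,a) + C(2δ + 2/n) ≤ def(τ,a) + 4Cδ. ∎

**Proof of Theorem A.** Let G be infinite. Let $a_i$ be the density given by Proposition 1 for n = ν(i), and put $a=(a_i)$. Every finite tensor τ over the ultrapower has some size (N,C). By (1),

$$\operatorname{def}(\tau,a)\ge\lim_{\mathcal U}\big(1-4C\sqrt{N/\nu(i)}\big)=1.$$

This extends to the completed tensor product by density. So $L^1(G)_{\mathcal U}$ has no approximate diagonal, bounded or not.

If G is finite, every ultrapower equals ℓ¹(G), and $|G|^{-1}\sum_g\delta_g\otimes\delta_{g^{-1}}$ has defect 0 at every element. ∎

## 3. C\*-algebras

Let Γ be the free group on two generators s and t.

**Lemma 2.** *Let B be a unital C\*-algebra with a state ω and a homomorphism $g\mapsto u_g$ from Γ to its unitary group. Suppose that*

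$$\omega(u_gx)=\omega(xu_g)\quad(x\in B,\ g\in\Gamma),\qquad\omega(u_g)=0\quad(g\ne e).\tag{4}$$

*Then every τ ∈ B⊗B satisfies*

$$|\omega(\Delta\tau)|\le3\max_{g\in\{s,t\}}\|u_g\tau-\tau u_g\|.$$

*In particular, B is not amenable.*

**Proof.** Let B act on the GNS space H of ω, with cyclic vector Ω. By (4), the formula $\rho_g(x\Omega)=xu_g^*\Omega$ defines a unitary representation of Γ, and the vectors $u_g^*\Omega$ are orthonormal.

Write $\tau=\sum_{k=1}^Nx_k\otimes y_k$ and define

$$R:\ell^2(\Gamma\times\{1,\dots,N\})\to H,\qquad R\delta_{g,k}=y_ku_g^*\Omega.$$

Orthonormality shows that R is bounded. It intertwines left translation with ρ, and hence so does the partial isometry W in its polar decomposition.

For X ⊆ Γ, put $P_X=W1_XW^*$, where $1_X$ projects onto the coordinates (g,k) with g ∈ X. These contractions are finitely additive in X and satisfy $P_{gX}=\rho_gP_X\rho_g^*$. Also, $P_\Gamma$ is the projection onto the closed range of R, so it fixes each $y_k\Omega$. Define

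$$\beta_X(x\otimes y)=\langle P_X\,y\Omega,\,x^*\Omega\rangle,\qquad m(X)=\beta_X(\tau).$$

Then $\|\beta_X\|\le1$, the set function m is finitely additive, and m(Γ) = ω(Δτ). Moreover,

$$m(gX)=\sum_k\langle P_X\,y_ku_g\Omega,\,x_k^*u_g\Omega\rangle=\beta_X(u_g^*\tau u_g).$$

Let ε be the maximum in the statement. We have shown that |m(gX) − m(X)| ≤ ε for g = s, t and every X.

Let $X_c$ be the set of reduced words beginning with the letter c. The partitions

$$\Gamma=X_s\sqcup sX_{s^{-1}}=X_t\sqcup tX_{t^{-1}}=\{e\}\sqcup X_s\sqcup X_{s^{-1}}\sqcup X_t\sqcup X_{t^{-1}}$$

give |m(Γ) + m({e})| ≤ 2ε, on adding the first two and subtracting the third. The set $Y=\{s^n:n\ge0\}$ satisfies Y = {e} ⊔ sY, so |m({e})| ≤ ε. Thus |m(Γ)| ≤ 3ε.

Along an approximate diagonal we would have ε → 0 and Δτ → 1, which is impossible. ∎

We use four textbook facts.

- Γ has a decreasing sequence of finite-index normal subgroups $\Gamma_n$ with trivial intersection.
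- *Kadison transitivity* [11, Theorem 5.2.2]. If π is an irreducible representation of A, every self-adjoint operator on a finite-dimensional subspace $K\subseteq H_\pi$ is the restriction of π(h) for some self-adjoint h ∈ A. By exponentiating, every unitary on K is induced by a unitary in 1 + A.
- A″ has the quotient $\prod_\pi B(H_\pi)$, where π runs through the inequivalent irreducible representations of A [9, §§10.1, 10.3].
- *Type decomposition* [9, §§6.5–6.6]. A von Neumann algebra containing no copy of $M_{d+1}$, unital or not, has the form $\bigoplus_{k\le d}M_k(Z_k)$, with each $Z_k$ an abelian von Neumann algebra or zero.

**Proof of Theorem B.** The implications (4) ⇒ (1) ⇒ (2) are immediate, since ultrapowers are quotients of the algebras $\ell^\infty(I,A)$.

*Each of (2) and (3) implies (5).* Suppose that A is not subhomogeneous. Let $\lambda_n$ be the regular representation of $\Gamma/\Gamma_n$, of dimension $d_n$. For g ≠ e, the trace of $\lambda_n(g)$ vanishes for all large n. For a finite-dimensional subspace K of a Hilbert space, let $\operatorname{tr}_K(T)$ be the normalised trace of the compression of T to K. If a unitary u preserves K, then $\operatorname{tr}_K(uT)=\operatorname{tr}_K(Tu)$.

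Let $\mathcal U$ be countably incomplete. For each i, choose an irreducible representation $\pi_i$ and a subspace $K_i\subseteq H_{\pi_i}$ of dimension $d_{\nu(i)}$. Choose unitaries $u_{s,i},u_{t,i}\in1+A$ acting on $K_i$ as $\lambda_{\nu(i)}(s)$ and $\lambda_{\nu(i)}(t)$. They define two unitaries in the unitisation of $A_{\mathcal U}$, and hence a homomorphism $g\mapsto u_g$ on Γ. The state

$$\omega(x)=\lim_{\mathcal U}\operatorname{tr}_{K_i}\big(\pi_i(x_i)\big)$$

on this unitisation satisfies the hypotheses of Lemma 2. So $A_{\mathcal U}$ is not amenable.

For A″, choose mutually orthogonal subspaces $K_n\subseteq\bigoplus_\pi H_\pi$ of dimension $d_n$, each inside a single summand. This is possible because either some $H_\pi$ is infinite-dimensional or their dimensions are unbounded. Let $u_g\in\prod_\pi B(H_\pi)$ act as $\lambda_n(g)$ on each $K_n$ and as the identity on the orthogonal complement of their sum. Lemma 2 applies to the limit of the states $\operatorname{tr}_{K_n}$ along a free ultrafilter on ℕ. So A″ has a non-amenable quotient.

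*(5) implies (3) and (4).* If all irreducible representations have dimension at most d, they embed A in $M_d(\ell^\infty(J))$ for some set J. Then $\ell^\infty(I,A)$ embeds in $M_d(\ell^\infty(I\times J))$. It therefore suffices to show that B″ and B are amenable whenever B is a C\*-subalgebra of $M_d(Z)$ with Z commutative.

The algebra $B''\subseteq M_d(Z'')$ has a separating family of homomorphisms into $M_d$, so it contains no copy of $M_{d+1}$. Hence $B''=\bigoplus_{k\le d}M_k(Z_k)$. Approximating matrix entries by simple functions, we see that each finite subset of B″ lies arbitrarily close to a finite-dimensional unital C\*-subalgebra Q. The Haar average

$$\tau_Q=\int_{U(Q)}u\otimes u^*\,du$$

has norm at most 1, commutes with Q, and satisfies $\Delta\tau_Q=1$. These tensors give a bounded approximate diagonal for B″.

To pass to B we argue as in Gourdeau [7]. The Arens extension

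$$\theta(x\otimes y)=\text{w*-}\lim_\alpha\ \text{w*-}\lim_\gamma\ x_\alpha\otimes y_\gamma,$$

where bounded nets $x_\alpha,y_\gamma$ in B converge weak\* to x, y, is a contractive B-bimodule map $B''\otimes B''\to(B\widehat\otimes B)''$. It satisfies Δ″θ(x⊗y) = xy. A weak\* cluster point M of the net $\theta(\tau_Q)$ therefore satisfies bM = Mb for b ∈ B, and Δ″M = 1. Thus M is a virtual diagonal for B. ∎

## 4. The diagonal characterisation

Daws's condition asks for a constant C such that, for every n and ε, the n-element subsets of the unit sphere split into finitely many classes of the following kind. Each class has a positive sequence $(\alpha_k)$ with sum at most C. Each set in the class admits a tensor $\sum_{k\ge1}x_k\otimes y_k$ with $\|x_k\|\|y_k\|\le\alpha_k$ and defect at most ε on that set. (He bounds the two terms of the defect separately, which makes no difference.)

Truncating these finitely many sequences at a common index gives (D). Conversely, given (D), round each $\|x_k\|\|y_k\|$ up to a positive multiple of 1/N, and put $\alpha_k=2^{-k}$ for k > N. Only finitely many sequences arise, each with sum at most C + 2. So the two conditions are equivalent.

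**Lemma 3.** *Let $X=A_{\mathcal U}$, and let σ ∈ X⊗X have coordinates $\sigma_i$.*

*(a) If ‖σ‖ < ε, there is N such that $\sigma_i$ has size (N,ε) for $\mathcal U$-almost all i.*

*(b) If every $\sigma_i$ has size (N,ε), then ‖σ‖ ≤ ε.*

*(c) If X has the bounded approximation property with constant κ, then $\|\sigma\|\le\kappa^2\lim_{\mathcal U}\|\sigma_i\|$.*

**Proof.** (a) The claim is clear for coordinates taken from a representation with $\sum\|x_k\|\|y_k\|<\varepsilon$. Write X = L/J, where $L=\ell^\infty(I,A)$. The kernel of L⊗L → X⊗X is J⊗L + L⊗J. So any other coordinates differ from these by a fixed number of elementary tensors whose norms tend to 0 along $\mathcal U$.

(b) Rescale the given representations so that the two factors of each term have equal norm. The factors then form bounded families, and define a tensor σ′ of size (N,ε) with coordinates $\sigma_i$. For $f,g\in(A')_{\mathcal U}$,

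$$(f\otimes g)(\sigma)=\lim_{\mathcal U}(f_i\otimes g_i)(\sigma_i)=(f\otimes g)(\sigma').$$

Since $(A')_{\mathcal U}$ separates the points of X, the finite tensors σ and σ′ are equal.

(c) We use a standard local duality argument; compare [8, §7]. Let M ⊆ X be finite-dimensional. Let $\mathcal C$ be the absolutely convex set of contractions X → M of the form $x\mapsto\lim_{\mathcal U}T_ix_i$, where the $T_i:A\to M$ are contractions.

We claim that $\mathcal C$ norms X⊗M′. Let ζ ∈ X⊗M′ have coordinates $\zeta_i\in A\otimes M'$, and let η > 0. The unit ball of M′ lies in 1 + η times the convex hull of finitely many unit vectors $f_1,\dots,f_r$. So we can write

$$\zeta_i=\sum_{l=1}^rz_{l,i}\otimes f_l,\qquad\sum_l\|z_{l,i}\|\le(1+\eta)^2\|\zeta_i\|.$$

Assembling the families $(z_{l,i})_i$ and letting η → 0 gives $\|\zeta\|\le\lim_{\mathcal U}\|\zeta_i\|$. Each $\zeta_i$ is normed by a contraction $T_i\in B(A,M)=(A\otimes M')'$, which proves the claim. By the bipolar theorem, $\mathcal C$ is pointwise dense in the unit ball of B(X,M).

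For $T\in\mathcal C$, we have $(T\otimes T)\sigma=\lim_{\mathcal U}(T_i\otimes T_i)\sigma_i$ in M⊗M. By density and scaling, every finite-rank operator T on X therefore satisfies

$$\|(T\otimes T)\sigma\|\le\|T\|^2\lim_{\mathcal U}\|\sigma_i\|.$$

Now let T tend pointwise to the identity with ‖T‖ ≤ κ. ∎

**Proof of Theorem C.** Suppose that $\mathcal U$ is countably incomplete and $A_{\mathcal U}$ has an approximate diagonal with norms less than C. If (D⁺) fails for this C, there are n and ε such that each N has a bad n-tuple. Let $(a_{1,i},\dots,a_{n,i})$ be bad for N = ν(i), and put $a_j=(a_{j,i})_i$.

Choose a finite tensor τ with ‖τ‖ < C and $\operatorname{def}(\tau,a_j)<\varepsilon$ for all j. By (1) and Lemma 3(a), there is $N_0$ such that $\tau_i$ meets the requirements of (D⁺) for the i-th tuple, with $N=N_0$, for almost all i. Taking such an i with $\nu(i)\ge N_0$ gives a contradiction.

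Conversely, assume (D⁺), and let $\mathcal U$ be any ultrafilter. Given $a_1,\dots,a_n$ in the unit ball of $A_{\mathcal U}$, represent them in the unit ball of A and apply (D⁺) in each coordinate. After rescaling factors as in Lemma 3(b), the resulting tensors assemble into a tensor τ of size (N,C). It satisfies $\|\Delta(\tau)a_j-a_j\|\le\varepsilon$, and Lemma 3(b) gives $\|a_j\tau-\tau a_j\|\le\varepsilon$. So $A_{\mathcal U}$ is amenable.

Finally, (D⁺) implies (D). If (D) holds and $A_{\mathcal U}$ has the bounded approximation property, the preceding paragraph applies with Lemma 3(c) in place of Lemma 3(b). ∎

## References

1. J. W. Bunce, Finite operators and amenable C\*-algebras, *Proc. Amer. Math. Soc.* 56 (1976), 145–151.
2. A. Connes, On the cohomology of operator algebras, *J. Funct. Anal.* 28 (1978), 248–253.
3. P. C. Curtis and R. J. Loy, The structure of amenable Banach algebras, *J. London Math. Soc.* 40 (1989), 89–104.
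4. H. G. Dales, F. Ghahramani and A. Ya. Helemskii, The amenability of measure algebras, *J. London Math. Soc.* 66 (2002), 213–226.
5. M. Daws, Amenability of ultrapowers of Banach algebras, *Proc. Edinb. Math. Soc.* 52 (2009), 307–338; corrigendum, 53 (2010), 633–637; arXiv:0708.4195.
6. M. Daws and M. Neufang, (Non-)amenability of B(E) and Banach space geometry, arXiv:2301.03562.
7. F. Gourdeau, Amenability and the second dual of a Banach algebra, *Studia Math.* 125 (1997), 75–81.
8. S. Heinrich, Ultraproducts in Banach space theory, *J. Reine Angew. Math.* 313 (1980), 72–104.
9. R. V. Kadison and J. R. Ringrose, *Fundamentals of the Theory of Operator Algebras, Vol. II*, Academic Press, 1986.
10. A. T.-M. Lau, R. J. Loy and G. A. Willis, Amenability of Banach and C\*-algebras on locally compact groups, *Studia Math.* 119 (1996), 161–178.
11. G. J. Murphy, *C\*-Algebras and Operator Theory*, Academic Press, 1990.
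12. N. Ozawa, A note on non-amenability of B(ℓₚ) for p = 1, 2, *Internat. J. Math.* 15 (2004), 557–565; arXiv:math/0401122.
13. C. J. Read, Relative amenability and the non-amenability of B(ℓ¹), *J. Aust. Math. Soc.* 80 (2006), 317–333.
14. V. Runde, *Lectures on Amenability*, Lecture Notes in Math. 1774, Springer, 2002.
15. M. Soroushmehr, Applications of Lie theory to Daws' conjecture on ultrapowers of locally compact group algebras, *J. Lie Theory* 31 (2021), 969–974.
16. A. Szankowski, B(H) does not have the approximation property, *Acta Math.* 147 (1981), 89–108.
17. S. Wassermann, On tensor products of certain group C\*-algebras, *J. Funct. Anal.* 23 (1976), 239–254.
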